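\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Tree heights in the stationary Eden model on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary Eden model on $G\times\BZ_+$, where $G$ is an infinite Cayley graph, is the forest of first passage geodesics to the base. Antunovi\'c and Procaccia proved that its trees are finite when the weights have finite mean. We remove the moment assumption and give a rate: for every non-atomic weight distribution and every $G$, in both the directed and the undirected model, a tree reaches height $n$ with probability $O(n^{-1/3})$. In the undirected model the bound improves to $O(n^{-d/(d+2)})$ for $G=\BZ^d$, and to $O(n^{-1}\log^2n)$ for groups of exponential growth. In the directed model with exponential weights on a graph of small spectral radius, we show that the probability is $\exp(-\Theta(n^{1/3}))$.
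\end{abstract}

\maketitle

\section{Introduction}

The Eden model \cite{eden} builds a random cluster by repeatedly attaching a uniformly chosen boundary edge. Up to a time change, it is the growing ball of first passage percolation with exponential weights \cite{richardson}. Antunovi\'c and Procaccia \cite{AP} studied a stationary version, in which a cluster starts at every vertex of an infinite base graph and the clusters compete for the space above it. They proved that every cluster is eventually shut in by the others, and raised the problem of finding the asymptotics of the heights. Here we bound the tail of the height on every Cayley graph, and find the order of its logarithm on a class of non-amenable ones.

Let $G$ be the Cayley graph of an infinite group with respect to a finite symmetric generating set not containing the identity. Let $D$ be its degree and $\phi_G(r)$ the size of a ball of radius $r$. We consider two graphs on $G\times\BZ_+$. In the \emph{directed} graph $\widehat G$, an edge leads from $(y,m)$ to $(y',m+1)$ whenever $y$ and $y'$ are neighbors in $G$. (We orient the edges away from the base, opposite to \cite{AP}.) The \emph{undirected} graph $\overline G$ is the Cartesian product of $G$ and $\BZ_+$, with the edges inside $G\times\{0\}$ removed. We write $G_m=G\times\{m\}$ and identify $G_0$ with $G$.

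The edges carry independent weights $\omega(e)$ whose law $\mu$ is a non-atomic probability measure on $[0,\infty)$. Almost surely each vertex $v$ is the endpoint of a unique lightest path from $G_0$, its \emph{geodesic}. For $x\in G$, the tree $\widehat T(x)$ or $\overline T(x)$ consists of the vertices whose geodesic starts at $x$. The height $h(S)$ of a set $S$ is the supremum of the levels it meets.

Our main result needs no assumption on $\mu$ other than the absence of atoms, which is what makes the trees well defined.

\begin{theorem}\label{thm:main}
For every $G$ and every non-atomic $\mu$ there is a constant $C$, depending only on $D$ and $\mu$, such that in both models, for all $x\in G$ and $n\ge1$,
\[
\p[h(T(x))\ge n]\le Cn^{-1/3}\quad\text{and}\quad \p[|T(x)|\ge n]\le Cn^{-1/4}.
\]
In particular, almost surely all trees are finite.
\end{theorem}

Finiteness was proved in \cite{AP} for $\mu$ with finite mean, and earlier by Deijfen and H\"aggstr\"om \cite{DH} for the undirected model on $\BZ^d$ with exponential weights. There are several related qualitative results. Bigeodesics were excluded in the half-plane by Wehr and Woo \cite{WW}, and without a moment assumption by Auffinger, Damron and Hanson \cite{ADH}. A recent preprint \cite{OAI} excludes them in $\BZ^2$ under a weak moment assumption. Brito, Damron and Hanson \cite{BDH} proved that backward clusters are finite in limits of point-to-hyperplane geodesics in $\BZ^d$.

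The closest quantitative result we know is planar and concerns a different forest. Dembin, Elboim and Peled \cite{DEP} showed, for absolutely continuous weights with an exponential moment, that the geodesics from the origin of $\BZ^2$ to distance $4n$ cover an expected fraction $O(n^{-1/8}\log^2n)$ of the box of radius $n$. To our knowledge no rate was known for the present model, for any $G$.

In the undirected model the bound improves with the growth of the group.

\begin{theorem}\label{thm:growth}
For every $G$ and every non-atomic $\mu$ there is a constant $C$, depending only on $D$ and $\mu$, such that for all integers $n,r\ge1$,
\[
\p[h(\overline T(x))\ge n]\le C\Big(\frac1{\phi_G(r)}+\frac{r^2}{n}\Big).
\]
Thus this probability is $O(n^{-d/(d+2)})$ if $\phi_G(r)\ge cr^d$ for all $r$, and $O(n^{-1}\log^2n)$ if $G$ has exponential growth.
\end{theorem}

On $\BZ^d$ the decay cannot be faster than polynomial in the directed model. Indeed, the level $\widehat T(x)\cap G_n$ has mean size one and at most $\phi_G(n)$ elements, so it is nonempty with probability at least $1/\phi_G(n)$. Strongly non-amenable graphs behave differently, and for them we prove matching bounds. Let $\rho$ be the spectral radius of $G$, that is, the norm on $\ell^2(G)$ of the transition operator of simple random walk.

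\begin{theorem}\label{thm:sharp}
There is an absolute constant $\rho_0>0$ with the following property. If $\rho\le\rho_0$ and $\mu$ is exponential, then there are $c,C>0$ such that for all large $n$,
\[
e^{-Cn^{1/3}}\le\p[h(\widehat T(x))\ge n]\le e^{-cn^{1/3}}.
\]
\end{theorem}

This covers regular trees of large degree and, by a theorem of Thom \cite{thom}, some Cayley graph of every finitely generated non-amenable group. The tail is that of a critical branching process with absorption \cite{kesten,AJ}. It agrees with the coalescence time $\log^3N$ that Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted for populations of size $N$ under selection.

We do not obtain the sharp exponent on $\BZ^d$. For $G=\BZ$ one expects $2/3$, as in exponential last passage percolation \cite{LP,BBB}. If the geodesic of $(y,n)$ starts within distance $w$ of $y$ with probability $1/2$, then mass transport gives $\phi_G(w)\,\p[h(T(x))\ge n]\ge1/2$. So Theorem \ref{thm:growth} contains the bound $w\ge cn^{1/(d+2)}$, which has the exponent found by Licea, Newman and Piza \cite{LNP} for point-to-point geodesics in $\BZ^{d+1}$. A better exponent for the heights would improve this wandering bound as well. We also leave open whether Theorem \ref{thm:growth} holds in the directed model and Theorem \ref{thm:sharp} in the undirected one.

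To prove Theorems \ref{thm:main} and \ref{thm:growth}, we accelerate one tree slightly as it grows. If the tree was going to survive, it gains a head start and becomes unusually large. The idea of accelerating one competing type adaptively was used recently by Amir, Elboim and Kozma \cite{AEK} for the planar two-type Richardson model, following Mermin--Wagner arguments such as that of \cite{DEP}. Our perturbation of a single weight is a variant of that of Bates and Chatterjee \cite{BC}. We bound the relative entropy by the expected number of explored edges, as in Dewan and Muirhead \cite{DM}. The new point is that mass transport bounds both the cost of the acceleration and the probability of its outcome. As a result we need neither planarity nor any information on the shape of the tree.

Section \ref{sec:prelim} contains the acceleration argument, which is common to both models. Theorems \ref{thm:main} and \ref{thm:growth} are proved in Section \ref{sec:general}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

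\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
We drop the accents in statements that hold in both models. We fix $x\in G$, write $h(v)$ for the level of a vertex $v$ and $\tau(v)$ for the weight of its geodesic, and set $\Lambda_n=G_0\cup\dots\cup G_n$. All degrees are at most $\Delta=2D+2$. Connectedness of a set of vertices ignores orientation. The constants $c,C$ may change from line to line.

Given a threshold $M$, an edge is \emph{heavy} if its weight exceeds $M$, and \emph{light} otherwise. A vertex is \emph{closed} if it is an endpoint of a heavy edge, and \emph{open} otherwise.

\begin{lemma}\label{lem:peierls}
There are constants $0<\alpha<\beta<M$, with $M\ge1$ and $\mu([0,\alpha])>0$, such that for every vertex $v$ and $k\ge1$ each of the following has probability at least $1-e^{-k}$.
\begin{itemize}
\item[(i)] Every self-avoiding path of $k$ edges with an endpoint at $v$ has at least $k/2$ edges with weight in $[\beta,M]$.
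\item[(ii)] In every finite connected set that contains $v$ and has at least $k$ vertices, the proportion of closed vertices is less than $10^{-5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu$ has no atoms, we can make $\eta=1-\mu([\beta,M])$ arbitrarily small while keeping $\mu([0,\beta))>0$. This gives $\alpha$. Statement (i) fails with probability at most $(2\Delta\sqrt\eta)^k$.

There are at most $\Delta^{2j}$ connected sets of size $j$ containing $v$. Any $i$ vertices include at least $i/(\Delta+1)$ pairwise non-adjacent ones, and these are closed independently. So (ii) fails with probability at most $\sum_{j\ge k}(2\Delta^2)^j(\Delta\eta)^{10^{-5}j/(\Delta+1)}$. Take $\eta$ small.
\end{proof}

We keep these constants throughout Sections \ref{sec:prelim} and \ref{sec:general}. By (i), almost surely only finitely many self-avoiding paths ending at $v$ have weight below a given bound. Hence geodesics exist, and they are unique because $\mu$ has no atoms.

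The mass transport principle \cite{BLPS} states that $\sum_yF(x,y)=\sum_yF(y,x)$ for every $F:G\times G\to[0,\infty]$ that is invariant under the diagonal action of the group. We use it in the following form.

\begin{lemma}\label{lem:mtp}
Let the disjoint sets of vertices $(S(y))_{y\in G}$ and the numbers $\mathfrak m(v)\ge0$ be equivariant functions of $\omega$. Then for every $k$,
\[
\e\sum_{v\in S(x)\cap G_k}\mathfrak m(v)\le\e[\mathfrak m(x,k)],
\]
with equality if the sets cover $G_k$. In particular $\e|T(x)\cap\Lambda_n|=n+1$.
\end{lemma}

\begin{proof}
Take $F(x,y)=\e[\mathfrak m(y,k);\,(y,k)\in S(x)]$.
\end{proof}

\subsection{Accelerating one tree}
On the event $h(T(x))\ge n$, choose measurably a geodesic $\gamma=(v_0,v_1,\dots)$ with $v_0=x$ that ends at its first visit to $G_n$. Let $\omega^*$ be another environment with unique geodesics, and denote its passage times and trees by $\tau^*$ and $T^*$. We call $\omega^*$ an \emph{$s$-boost} of $\omega$ if
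\begin{itemize}
\item[(a)] $\omega^*\le\omega$, and the two environments have the same heavy edges;
\item[(b)] the gain $f=\tau-\tau^*\ge0$ vanishes outside $T^*(x)$;
\item[(c)] $f(v_j)\ge s$ for every vertex $v_j$ of $\gamma$ with $j\ge n/4$.
\end{itemize}

\begin{proposition}\label{prop:boost}
Let $n$ be large and $1\le s\le\sqrt n$. Let $\CA$ and $\CB\subset\{h(T(x))\ge n\}$ be events such that, for almost every $\omega\in\CB$, every $s$-boost of $\omega$ belongs to $\CA$. Then
\[
\p[\CB]\le4\p[\CA]+\frac{Cs^2}n .
\]
\end{proposition}

\begin{proof}
\emph{Lowering single weights.} Let $\epsilon=C_1s/n$, with $C_1$ chosen below. For large $n$ we have $\epsilon\le1/2$. Take an independent copy $\omega^\circ$ of $\omega$, and mark each edge independently with probability $\epsilon$. Put $\omega'(e)=\omega^\circ(e)$ if $e$ is marked and $\omega^\circ(e)<\omega(e)\le M$, and $\omega'(e)=\omega(e)$ otherwise. Given that $e$ is marked, the law of $\omega'(e)$ is at most $2\mu$. So $\omega'(e)$ has density $1+\epsilon g$ with respect to $\mu$, where $|g|\le1$ and $\int g\,d\mu=0$. Since $-\log(1+u)\le-u+u^2$ for $u\ge-1/2$,
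\begin{equation}\label{eq:onekl}
-\int\log(1+\epsilon g)\,d\mu\le\epsilon^2 .
\end{equation}

Let $E$ be the event that $\omega\in\CB$ and that $\omega-\omega'$ sums to at least $s$ over the first $\lceil n/4\rceil$ edges of $\gamma$. Outside an event of probability $e^{-n/4}$, at least $n/8$ of these edges have weight in $[\beta,M]$. Given $\omega$, each of them is marked and has $\omega^\circ(e)\le\alpha$ independently with probability $\epsilon\mu([0,\alpha])$, in which case its weight drops by at least $\beta-\alpha$. Choose $C_1$ so that the mean number of such edges is at least $\max\{8,2s/(\beta-\alpha)\}$. Chebyshev's inequality then gives
\begin{equation}\label{eq:E}
\p[E]\ge\tfrac12\big(\p[\CB]-e^{-n/4}\big).
\end{equation}

\emph{Lowering the weights that one tree sees.} Fix a finite set $K\subset\Lambda_{2n}$. We construct an environment $\omega^*=\omega^K$ by treating the vertices of $K$ one at a time. Initially the edges with both endpoints in $K$ are hidden, and all other edges are revealed with $\omega^*=\omega$. At each step, take the untreated vertex $v\in K$ that is reached from $G_0$ by the lightest path of revealed edges, breaking ties by a fixed rule. Reveal all hidden edges at $v$. Give them the weights $\omega'$ if this path starts at $x$, and the weights $\omega$ otherwise.

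Both endpoints of a hidden edge are untreated. So a path from $G_0$ that uses a hidden edge first reaches an untreated vertex through revealed edges. It follows that the path chosen at each step is a geodesic for the final environment $\omega^*$, and that the vertices are treated in nondecreasing order of $\tau^*$.

\emph{The cost.} The procedure reads only revealed values of $\omega^*$, and it chooses between $\omega(e)$ and $\omega'(e)$ before reading either. Hence the law of $\omega^*$ has density
\[
q(\omega)=\prod_{e\in I(\omega)}\big(1+\epsilon g(\omega(e))\big)
\]
with respect to $\p$. Here $I(\omega)$ is the set of edges revealed at vertices of $T(x)$ when the procedure reads the values $\omega$. In particular, $\omega^*$ almost surely has unique geodesics.

The event $\{e\in I(\omega)\}$ does not depend on $\omega(e)$, and $|I(\omega)|\le\Delta|T(x)\cap\Lambda_{2n}|$. By \eqref{eq:onekl} and Lemma \ref{lem:mtp},
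\[
\e(1-\sqrt q)^2=2\e(1-\sqrt q)\le-\e\log q\le\epsilon^2\Delta(2n+1).
\]
Since $q\le2+2(1-\sqrt q)^2$, we obtain, uniformly in $K$,
\begin{equation}\label{eq:cost}
\p[\omega^K\in\CA]=\e[q\mathbf 1_\CA]\le2\p[\CA]+Cs^2/n .
\end{equation}

\emph{The gain.} Property (a) is clear. If $v\notin T^*(x)$, then no vertex on the $\omega^*$-geodesic of $v$ lies in $T^*(x)$, so all its edges keep their original weights. As $\omega^*\le\omega$, this path is also the $\omega$-geodesic of $v$. This proves (b), and also that $T(x)\subset T^*(x)$.

Suppose that $\gamma\subset K$, and let $e$ be its edge from $v_j$ to $v_{j+1}$. If $v_{j+1}$ is treated before $v_j$, then $\tau^*(v_{j+1})\le\tau^*(v_j)$. Otherwise $e$ is revealed at $v_j\in T^*(x)$ and receives the weight $\omega'(e)$. In both cases $\tau^*(v_{j+1})\le\tau^*(v_j)+\omega'(e)$, and therefore
\[
f(v_{j+1})\ge f(v_j)+\omega(e)-\omega'(e).
\]
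Thus on $E\cap\{\gamma\subset K\}$ the environment $\omega^K$ is an $s$-boost and belongs to $\CA$. Let $K$ increase to $\Lambda_{2n}$ and combine \eqref{eq:E} with \eqref{eq:cost}.
\end{proof}

\section{General base graphs}\label{sec:general}

To apply Proposition \ref{prop:boost} we need a quantity attached to $T(x)$ that has mean $O(n)$ and is much larger after a boost.

\subsection{Directed case}
Here the volume of the tree is not a suitable quantity, because a geodesic may run alongside a competitor that is far ahead of it but unable to catch it. We count instead the jumps of the passage time along the tree. Since $\tau$ need not be integrable, we first regularize it.

Extend $\widehat G$ to negative levels, giving the new edges weight zero. Lemma \ref{lem:peierls}(ii) remains valid. Call a vertex \emph{bad} if it belongs to a finite connected set in which the proportion of closed vertices is at least $1/160$, and \emph{good} otherwise. This notion depends only on the set of heavy edges.

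The levels $G_{4j}$, $j\in\BZ$, are called \emph{slow}. For each two-step walk in $G$, from $y$ to $y'$ say, draw a \emph{slow edge} from $(y,4j)$ to $(y',4j+4)$. Thus $D^2$ slow edges enter each vertex of a slow level. Write $w\preceq v$ if $w=v$ or a path of slow edges leads from $w$ to $v$.

\begin{lemma}\label{lem:connect}
If $w\preceq v$ are both good, then a path of light edges leads from $w$ to $v$.
\end{lemma}

\begin{proof}
Let $w=(y,m)$ and $v=(y',m+4q)$ with $q\ge1$. A shortest walk of even length from $y$ to $y'$ has length $2j\le2q$ and visits each vertex at most twice. Prolong it at both ends by rays that are geodesic in $G$. This gives a walk $(y_i)_{i\in\BZ}$ with $y_0=y$ and $y_{2j}=y'$ that visits each vertex at most four times. Put $a=2q+j$ and $b=2q-j$, so that $b\le a\le3b$. The map
\[
(i,k)\mapsto(y_{i-k},\,m+i+k)
\]
on the rectangle $R=\{0,\dots,a\}\times\{0,\dots,b\}$ is at most four-to-one. It sends the corners $(0,0)$ and $(a,b)$ to $w$ and $v$, and it sends steps to the east or north to edges of $\widehat G$. Call an edge of $R$ heavy or light according to its image.

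Let $S$ be the set of points reachable from $(0,0)$ by light steps to the east or north, and suppose $(a,b)\notin S$. The edges leaving the component of $(a,b)$ in $R\setminus S$ form a minimal cut. They are therefore the edges crossed by a self-avoiding dual path that enters $R$ through the left or top side and leaves through the bottom or right side. This path has $S$ on its right, so its steps to the east and to the south cross heavy edges. Let $\ell=n_E+n_W+n_N+n_S$ be its length, split by direction. There are three cases.
\begin{itemize}
\item It goes from left to bottom, or from top to right. Then $n_E\ge n_W$ and $n_S\ge n_N$, and its first edge is within distance $\ell$ of $(0,0)$ or of $(a,b)$.
\item It goes from left to right. Then $n_E-n_W=a+1>n_N-n_S$, and its first edge is within distance $b\le\ell$ of $(0,0)$.
\item It goes from top to bottom. Then $n_S-n_N=b+1$ and $n_W-n_E\le3b$, so $\ell\le2n_E+4n_S$. Its last edge is within distance $a\le3\ell$ of $(0,0)$.
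\end{itemize}
In every case at least $\ell/4$ of the crossed edges are heavy. Moreover, the endpoints of the crossed edges lie in a connected set of at most $5\ell$ points that contains one of the two corners. The heavy edges have at least $\ell/8$ endpoints, so the image of this set has at least $\ell/32$ closed vertices. Hence $w$ or $v$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:manygood}
With probability at least $1-e^{-n}$, every path from $x$ to $G_n$ has at most $n/16$ bad vertices.
\end{lemma}

\begin{proof}
Suppose a path has more. For each of its bad vertices $v$ choose a set $F_v$ that witnesses this. Go through these sets in decreasing order of size, keeping a set if it is disjoint from those already kept. Let $\Sigma$ be the total size of the kept sets. Every $F_v$ meets a kept set $F_u$ that is at least as large, and then $|h(v)-h(u)|<2|F_u|$. The path has one vertex per level, so $4\Sigma>n/16$.

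The union of the path and the kept sets is connected, has between $n$ and $n+\Sigma\le65\Sigma$ vertices, and has at least $\Sigma/160$ closed vertices. Now apply Lemma \ref{lem:peierls}(ii).
\end{proof}

For $v$ in a nonnegative slow level define
\[
\tilde\tau(v)=\min\big\{\tau(w)+M(h(v)-h(w))\big\},
\]
where the minimum is over all $w\preceq v$ with $h(w)\ge0$ that are good or belong to $G_0$. Then $0\le\tilde\tau(v)\le Mh(v)$, and for every slow edge from $u$ to $v$,
\[
\mathfrak d(u,v):=4M+\tilde\tau(u)-\tilde\tau(v)\ge0 .
\]
Furthermore, almost surely,
\begin{equation}\label{eq:agree}
\tilde\tau(v)=\tau(v)\quad\text{for all good }v .
\end{equation}
Indeed, the choice $w=v$ gives $\tilde\tau(v)\le\tau(v)$. Conversely, by Lemma \ref{lem:connect} every good $w$ contributes at least $\tau(v)$ to the minimum. For $w\in G_0$, write $v=(y,m)$. By Lemma \ref{lem:peierls}(ii), the vertex $(y,-4j)$ is bad with probability at most $e^{-4j}$, so it is good for some $j$. Lemma \ref{lem:connect} then gives a light path from $G_0$ to $v$, whence $\tau(v)\le Mh(v)$.

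\begin{proof}[Proof of the height bound in Theorem \ref{thm:main} in the directed case]
Let $\tilde T(x)$ be the set of $v$ for which all minimizers $w$ in the definition of $\tilde\tau(v)$ lie in $\widehat T(x)$. These sets are disjoint for different $x$. Define
\[
Y(\omega)=\sum\mathfrak d(u,v),
\]
where the sum is over slow edges from $u$ to $v$ with $v\in\tilde T(x)$ and $0<h(v)\le n$. The number $t_j=\e[\tilde\tau(y,4j)]$ is finite and does not depend on $y$, and $t_0=0$. By Lemma \ref{lem:mtp},
\begin{equation}\label{eq:EY}
\e Y\le D^2\sum_{1\le j\le n/4}(4M+t_{j-1}-t_j)\le D^2Mn .
\end{equation}

Let $\CB$ be the intersection of $\{h(\widehat T(x))\ge n\}$ with the event of Lemma \ref{lem:manygood}. Let $\omega^*$ be an $s$-boost of $\omega\in\CB$. We claim that $Y(\omega^*)\ge sn/10$ when $n$ is large.

The two environments have the same good vertices. Put $\tilde f=\tilde\tau-\tilde\tau^*\ge0$. If $\tilde f(v)>0$, then every minimizer $w$ for $\tilde\tau^*(v)$ has $f(w)>0$, so $v\in\tilde T^*(x)$ by (b). Along a slow edge,
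\[
\tilde f(v)-\tilde f(u)=\mathfrak d^*(u,v)-\mathfrak d(u,v)\le\mathfrak d^*(u,v).
\]
Summing over the slow edges in $\Lambda_n$, we get
\begin{equation}\label{eq:coarea}
Y(\omega^*)\ge\sum\big(\tilde f(v)-\tilde f(u)\big)^+\ge\int_0^s\#\{\text{slow edges with }\tilde f(u)\le\theta<\tilde f(v)\}\,d\theta .
\end{equation}

Fix $\theta\in(0,s)$ and let $U_j=\{y\in G:\tilde f(y,4j)>\theta\}$. These sets are finite, and $U_0$ is empty. The set of endpoints of two-step walks from $U_j$ contains $U_j$. If $U_j$ is nonempty the inclusion is strict, because $G$ is infinite and connected. So the number of edges counted in \eqref{eq:coarea} that end in $G_{4j}$ is at least
\[
|U_j|+\mathbf 1_{\{U_j\ne\emptyset\}}-|U_{j-1}| .
\]
Summing over $j$, the integrand in \eqref{eq:coarea} is at least the number of $j\le n/4$ with $U_j\neq\emptyset$. By (c) and \eqref{eq:agree}, this includes every $j$ such that $n/4\le4j\le n$ and $v_{4j}$ is good. There are at least $3n/16-1-n/16\ge n/10$ such $j$, which proves the claim.

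Apply Proposition \ref{prop:boost} with $\CA=\{Y\ge sn/10\}$. By \eqref{eq:EY} and Markov's inequality,
\[
\p[h(\widehat T(x))\ge n]\le e^{-n}+\frac Cs+\frac{Cs^2}n .
\]
Take $s=n^{1/3}$.
\end{proof}

\subsection{Undirected case}
Here a head start spreads in all directions. To get around the heavy edges we use a stack of open Lipschitz surfaces, constructed as in Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}.

\begin{lemma}\label{lem:surfaces}
There are equivariant random functions $F_1<F_2<\cdots$ from $G$ to the positive integers such that, for all $k$ and $y$:
\begin{itemize}
\item[(i)] the vertex $(y,F_k(y))$ is open, and $F_k(y)\ge k$;
\item[(ii)] $|F_k(y)-F_k(y')|\le1$ for every neighbor $y'$ of $y$;
\item[(iii)] $\p[F_k(y)\ge m]\le e^{-m}$ for all integers $m\ge2k$.
\end{itemize}
\end{lemma}

\begin{proof}
An \emph{ascent} is a sequence of vertices that starts in $G_0$ and makes steps of two kinds. An up step goes from $(y,m)$ to $(y,m+1)$. A down step goes from $(y,m)$ to $(y',m-1)$, where $y'$ is equal or adjacent to $y$. The cost of an ascent is the number of up steps made from open vertices. Let $F_k(y)$ be the supremum of the $m$ such that some ascent of cost at most $k$ ends at $(y,m)$.

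Suppose $F_k(y)\ge m\ge2k$. Then a self-avoiding ascent of cost at most $k$ ends at $(y,m)$. It has $u\ge m$ up steps and $u-m$ down steps, and it visits at least $u-k\ge u/2$ closed vertices. Adding at most one vertex for each down step turns it into a connected set with between $m$ and $3u$ vertices. So (iii) follows from Lemma \ref{lem:peierls}(ii), and $F_k$ is almost surely finite.

The vertical ascent gives $F_k\ge k$. Appending an up step shows that $(y,F_k(y))$ is open and that $F_{k+1}>F_k$. Appending a down step gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Put $s=5Mr$. We may assume that $n$ is large and $s\le\sqrt n$, since otherwise the bound is trivial for large $C$. Let $\CB$ be the event that $h(\overline T(x))\ge n$ and that $F_{\lfloor n/2\rfloor}(y)<n$ for all $(y,n)\in\overline T(x)$. By Lemmas \ref{lem:mtp} and \ref{lem:surfaces}(iii),
\[
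\p[\CB]\ge\p[h(\overline T(x))\ge n]-e^{-n}.
\]

Let $\omega^*$ be an $s$-boost of $\omega\in\CB$, and let $n/4\le k\le n/2$. As $(y,m)$ moves along $\gamma$, the difference $m-F_k(y)$ goes from negative to positive in steps of size at most one. So $\gamma$ contains a vertex $(z,F_k(z))$. Its level is at least $n/4$, and (c) gives $f(z,F_k(z))\ge s$.

For neighbors $y$ and $y'$, the vertices $(y,F_k(y))$ and $(y',F_k(y'))$ are joined by a path of at most two edges, each incident to one of them. These edges are light in both environments, so the values of $f$ at the two vertices differ by at most $4M$. Hence $f(y,F_k(y))>0$ for all $y$ within distance $r$ of $z$. By (b), these $\phi_G(r)$ vertices belong to $\overline T^*(x)$. Their levels are at most $n+r\le2n$.

Different values of $k$ give disjoint sets of vertices. Therefore $\omega^*$ belongs to the event
\[
\CA=\big\{|\overline T(x)\cap\Lambda_{2n}|\ge n\phi_G(r)/5\big\}.
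\]
By Lemma \ref{lem:mtp} we have $\p[\CA]\le15/\phi_G(r)$, and Proposition \ref{prop:boost} gives the stated bound. For the two special cases take $r$ of order $n^{1/(d+2)}$, and a large multiple of $\log n$, respectively.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Since $\phi_G(r)\ge r$, Theorem \ref{thm:growth} with $r=\lceil n^{1/3}\rceil$ gives the height bound in the undirected case. In both models, Lemma \ref{lem:mtp} gives
\[
\p[|T(x)|\ge n]\le\p[h(T(x))\ge m]+m/n\le Cm^{-1/3}+m/n .
\]
Take $m=\lceil n^{3/4}\rceil$.
\end{proof}

\section{Base graphs with small spectral radius}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. We work in the directed model and scale the weights to be exponential with mean $D$, which does not change the trees. Their density is then at most $1/D$. The constants implicit in $O(\cdot)$ are absolute, and we decrease $\rho_0$ whenever necessary. Two given vertices of $G$ are joined by at most $(\rho D)^\ell$ walks of length $\ell$. In particular $1/D\le\rho^2$.

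We first show that, under a suitable exponential tilt, the weight of a geodesic fluctuates like a random walk. The two bounds then follow the pattern known from branching random walk \cite{kesten,AJ}. Keeping the walk in a strip of width $L$ for $n$ steps costs $\exp(-\Theta(n/L^2))$, while getting ahead by $L$ costs $\exp(-\Theta(L))$.

\subsection{Counting geodesics}
For a path $p=(p_0,\dots,p_t)$ with $p_0=x$, let $S_k$ be the weight of its first $k$ edges. For $i<j$, let $U_{ij}$ be the event that some path from $p_i$ to $p_j$ shares no edge with $p$ and has weight less than $S_j-S_i$. Let $\chi_{ij}$ be the indicator that $(p_i,\dots,p_j)$ is the lightest path between its endpoints, with $\chi_{ii}=1$. Then $\chi_{ij}=1$ exactly when no $U_{i'j'}$ with $i\le i'<j'\le j$ occurs. Both $U_{ij}$ and $\chi_{ij}$ involve only the edges between levels $i$ and $j$. Write $\omega_p$ for the weights on $p$. A union bound gives
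\begin{equation}\label{eq:bypass}
\p[U_{ij}\mid\omega_p]\le\frac{(\rho(S_j-S_i))^{\ell}}{\ell!},\qquad\ell=j-i .
\end{equation}

Set $Z_t(\lambda)=\sum_p\e[e^{-\lambda S_t}\chi_{0t}]$, where the sum is over all paths of length $t$ from $x$. The next lemma uses a simple form of the lace expansion of Brydges and Spencer \cite{BS}.

\begin{lemma}\label{lem:lace}
On the complex disc $|\lambda-e|<1$ there are analytic functions $\psi(\lambda)=\log\lambda+O(\rho)$ and $B(\lambda)=1+O(\rho)$, real for real $\lambda$, such that for all $t\ge0$,
\[
Z_t(\lambda)=e^{-t\psi(\lambda)}\big(B(\lambda)+O(\rho2^{-t})\big).
\]
\end{lemma}

\begin{proof}
Define $J_1,J_2,\dots$ recursively by $\chi_{0t}=\sum_{s=1}^tJ_s\chi_{st}$. Then $J_1=1$ and $|J_s|\le2^{s-1}$, and $J_s$ depends only on $(p_0,\dots,p_s)$ and on the weights in $\Lambda_s$. With $\pi_s(\lambda)=\sum_p\e[e^{-\lambda S_s}J_s]$, the sum being over paths of length $s$, independence of the levels gives
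\begin{equation}\label{eq:renewal}
Z_t=\sum_{s=1}^t\pi_sZ_{t-s},\qquad Z_0=1,\qquad\pi_1=\frac1{\lambda+1/D}.
\end{equation}

Suppose that for some $0<k<s$ no $U_{ij}$ with $i<k<j\le s$ occurs. Then $\chi_{ij}=\chi_{ik}\chi_{kj}$ whenever $i\le k\le j\le s$. So $\chi_{0j}=\sum_{u\le k}J_u\chi_{uj}$ for $k<j\le s$, which forces $J_{k+1}=\dots=J_s=0$. Consequently, if $s\ge2$ and $J_s\ne0$, the intervals $[i,j]\subset[0,s]$ for which $U_{ij}$ occurs cover $[0,s]$. Taking every other interval of a minimal subcover, we find a family of such intervals with disjoint interiors and total length at least $s/2$.

There are at most $3^s$ families of intervals with disjoint interiors in $[0,s]$. For a fixed family the events $U_{ij}$ are independent given $\omega_p$, and we apply \eqref{eq:bypass}. There are $D^s$ paths, the density of $\omega_p$ is at most $D^{-s}$, and $\operatorname{Re}\lambda\ge1$. So an uncovered step contributes a factor at most $1$, and an interval of length $\ell$ contributes at most
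\[
\int_0^\infty e^{-u}\frac{u^{\ell-1}}{(\ell-1)!}\frac{(\rho u)^\ell}{\ell!}\,du=\binom{2\ell-1}{\ell}\rho^\ell\le(4\rho)^\ell .
\]
Hence $|\pi_s|\le2^s3^s(4\rho)^{s/2}=(12\sqrt\rho)^s$ for $s\ge2$.

It follows that $\Pi(z)=\sum_{s\ge1}\pi_sz^s$ equals $z/\lambda+O(\rho)$ for $|z|\le8$. By Rouch\'e's theorem, $1-\Pi$ has exactly one zero $z(\lambda)$ in this disc. It is simple and analytic in $\lambda$, and $z(\lambda)=\lambda+O(\rho)$ has modulus at most $4$. By \eqref{eq:renewal} we have $\sum_tZ_tz^t=1/(1-\Pi(z))$ near the origin, so
\[
Z_t=\frac{1}{z(\lambda)^{t+1}\Pi'(z(\lambda))}+\frac1{2\pi i}\oint_{|z|=8}\frac{dz}{z^{t+1}(1-\Pi(z))}.
\]
The integral would vanish if $\Pi(z)$ were $z/\lambda$, so it is $O(\rho8^{-t})$. Take $\psi=\log z(\lambda)$ and $B=1/(z(\lambda)\Pi'(z(\lambda)))$.
\end{proof}

By Cauchy's estimates, $\psi'=1/\lambda+O(\rho)$ and $\psi''=-1/\lambda^2+O(\rho)$ for $|\lambda-e|\le1/2$. So $\lambda\psi'-\psi=1-\log\lambda+O(\rho)$ has a zero $\lambda_*\in[e-1/4,e+1/4]$. Put
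\[
\nu=\psi'(\lambda_*)\in[1/4,1/2],\qquad\sigma^2=-\psi''(\lambda_*)>0,\qquad W_k=S_k-\nu k .
\]
Define a measure on pairs consisting of a path of length $t$ and an environment by
\[
\BM_t[\,\cdot\,]=\sum_p\e\big[e^{-\lambda_*W_t}\chi_{0t};\ \cdot\ \big].
\]
Since $\psi(\lambda_*)=\lambda_*\nu$, its total mass lies in $[9/10,11/10]$. In particular, for every real $u$,
\begin{equation}\label{eq:first}
\e\#\{v\in G_t:\text{some path from $x$ to $v$ has weight at most }\nu t+u\}\le2e^{\lambda_*u}.
\end{equation}
By Lemma \ref{lem:mtp}, the same bound holds for $\p[\tau(y,t)\le\nu t+u]$.

Call a path \emph{tame} if each of its initial segments and each of its final segments has average weight at most $10$.

\begin{lemma}\label{lem:block}
Under the normalized measure $\BM_t$, the variable $W_t/\sqrt t$ converges in law to a centered Gaussian of variance $\sigma^2$. Moreover, there is a constant $A$ such that, for all large $t$ and either sign,
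\[
\BM_t\Big[p\text{ is tame},\ \max_{k\le t}|W_k|\le A\sqrt t,\ \pm W_t\ge0\Big]\ge\frac14 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lace}, for real $|\eta|\le1/4$,
\[
\int e^{-\eta W_t}\,d\BM_t=e^{t(\sigma^2\eta^2/2+O(|\eta|^3))}\big(B(\lambda_*+\eta)+O(2^{-t})\big).
\]
Taking $\eta$ of order $t^{-1/2}$ gives the Gaussian limit, and also $\int W_t^4\,d\BM_t\le Ct^2$.

Since $\chi_{0t}\le\chi_{0i}\chi_{ij}\chi_{jt}$, the distribution under $\BM_t$ of the weights on $(p_i,\dots,p_j)$ is at most twice the distribution of $\omega_p$ under $\BM_{j-i}$. Hence $\|W_j-W_i\|_4\le C\sqrt{j-i}$ in $L^4(\BM_t)$. Every interval $[0,k]$ is a union of dyadic intervals of distinct lengths, so
\[
\Big\|\max_{k\le t}|W_k|\Big\|_4\le\sum_{2^r\le t}C(t/2^r)^{1/4}2^{r/2}\le C\sqrt t .
\]
Thus the bound on the maximum fails with mass at most $1/100$ if $A$ is large. Finally, as $2\le\lambda_*\le3$,
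\[
\BM_k[S_k>10k]\le e^{3k/2}e^{-10k}\sum_p\e[e^{-S_k}]\le e^{-8k}.
\]
So paths that are not tame have $\BM_t$-mass at most $4\sum_{k\ge1}e^{-8k}<1/100$. The lemma follows, since each sign has mass at least $9/20-o(1)$.
\end{proof}

\subsection{Lower bound}
We use Harris' inequality, which says that increasing functions of independent variables are nonnegatively correlated. Given $\omega_p$, the complements of the events $U_{ij}$ are increasing in the remaining weights.

\begin{lemma}\label{lem:glue}
Let a path $p$ of length $N$ be cut into $q$ consecutive blocks, and let $\chi^{(1)},\dots,\chi^{(q)}$ be their indicators $\chi$. If all the blocks are tame, then
\[
\e[\chi_{0N}\mid\omega_p]\ge2^{-q}\,\e\big[\chi^{(1)}\cdots\chi^{(q)}\mid\omega_p\big].
\]
\end{lemma}

\begin{proof}
Suppose that a cut point lies strictly between $i$ and $j$, and let $\ell=j-i$. Tameness gives $S_j-S_i\le10\ell$, so $\p[U_{ij}\mid\omega_p]\le(30\rho)^\ell$ by \eqref{eq:bypass}. For each cut point there are at most $\ell$ such pairs. Apply Harris' inequality, and note that $\prod_{\ell\ge1}(1-(30\rho)^\ell)^\ell\ge1/2$.
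\end{proof}

\begin{proposition}\label{prop:lower}
For large $n$, with probability at least $e^{-Cn^{1/3}}$ the tree $\widehat T(x)$ contains a vertex $v\in G_n$ with $\tau(v)\le\nu n$.
\end{proposition}

\begin{proof}
Let
\[
L=n^{1/3},\quad t=\lceil L^2\rceil,\quad q=\lceil n/t\rceil,\quad k_0=\lceil7(2A\sqrt t+L)\rceil,\quad N=k_0+qt .
\]
Then $k_0+q\le CL$ and $k_0\le n\le N\le2n$. Call a path $p$ of length $N$ from $x$ \emph{admissible} if $\chi_{0N}=1$ and the following conditions hold.
\begin{itemize}
\item Each of its first $k_0$ edges has weight at most $1/10$.
\item Each of the subsequent $q$ blocks of length $t$ is tame. If such a block starts at level $i$, then $|W_k-W_i|\le A\sqrt t$ for $i\le k\le i+t$, and $(W_{i+t}-W_i)(W_i-W_{k_0})\le0$.
\end{itemize}
By induction over the blocks, $|W_k-W_{k_0}|\le2A\sqrt t$ for $k\ge k_0$. Also $-k_0/2\le W_{k_0}\le-k_0/7$. So, for a constant $C_2$, every admissible path satisfies
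\begin{equation}\label{eq:strip}
|W_k|\le C_2L\ \text{ for all }k,\qquad W_k\le-L\ \text{ for }k\ge k_0 .
\end{equation}
Regard each of the first $k_0$ edges as a tame block, and note that $\BM_1[S_1\le1/10]\ge1/20$. Lemmas \ref{lem:block} and \ref{lem:glue} give
\[
\BM_N[p\text{ is admissible}]\ge2^{-k_0-q}\,20^{-k_0}\,4^{-q}.
\]
By \eqref{eq:strip}, the expected number of admissible paths is at least $e^{-CL}$.

Call $p$ \emph{free} if there is no $k\ge1$ for which some path from $G_0$ to $p_k$ shares no edge with $p$ and has weight at most $S_k$. A free path lies in $\widehat T(x)$, as one sees by considering the first vertex at which the geodesic of $p_k$ meets $p$. Suppose that $\omega_p$ satisfies the two listed conditions. We use a union bound over paths for $k\le k_0$, and \eqref{eq:strip} with the bound following \eqref{eq:first} for $k>k_0$. This gives
\[
\p[p\text{ is not free}\mid\omega_p]\le\sum_{k=1}^{k_0}\frac{(k/10)^k}{k!}+2Ne^{-\lambda_*L}\le\sum_{k\ge1}\Big(\frac e{10}\Big)^k+o(1)\le\frac12 .
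\]
Being free is increasing in the weights off $p$. By Harris' inequality, the number $X$ of free admissible paths satisfies $\e X\ge e^{-CL}$.

Two distinct admissible paths are lightest paths from $x$, so they agree up to some level $k<N$ and are disjoint above it. Let $Y_p$ be the number of pairs $(k,v)$, with $k<N$ and $v\in G_N$, such that some path from $p_k$ to $v$ shares no edge with $p$ and has weight at most $\nu(N-k)+2C_2L$. If $p$ is admissible, then $X\le1+Y_p$ by \eqref{eq:strip}. The variable $Y_p$ is a decreasing function of the weights off $p$, and $\e Y_p\le e^{CL}$ by \eqref{eq:first}. Another application of Harris' inequality, given $\omega_p$, yields
\[
\e X^2\le\sum_p\p[p\text{ is free and admissible}]\,(1+\e Y_p)\le e^{CL}\,\e X .
\]
Thus $\p[X>0]\ge(\e X)^2/\e X^2\ge e^{-CL}$. If $p$ is free and admissible, then $v=p_n$ has the required properties.
\end{proof}

\subsection{Upper bound}
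Let $\Phi_k$ be the distribution function of $\tau(y,k)$, and let $m_k=\inf\{a:\Phi_k(a)\ge1/9\}$. The passage time from $G_1$ to $(y,k+1)$ has distribution function $\Phi_k$, so $m_k$ is nondecreasing.

\begin{lemma}\label{lem:tight}
For all $k\ge0$ and $u\ge0$ we have $\p[|\tau(y,k)-m_k|\ge u]\le5e^{-u/36}$.
\end{lemma}

\begin{proof}
Let $N(a)$ be the proportion of the neighbors $y'$ of $y$ with $\tau(y',k)\le a$. Then $\e N(a)=\Phi_k(a)$ and
\begin{equation}\label{eq:gap}
\Var N(a)\le\rho^2\Phi_k(a)(1-\Phi_k(a)).
\end{equation}
This is a standard fact about factors of i.i.d.\ variables \cite{LN}, and we recall the reason. Let $\varphi(y)=\mathbf 1_{\{\tau(y,k)\le a\}}-\Phi_k(a)$, and let $P$ be the operator of averaging over neighbors. It is self-adjoint on equivariant random functions with the norm $\|\varphi\|^2=\e[\varphi(y)^2]$, so $\|P^j\varphi\|$ is log-convex in $j$. The covariance of $\varphi$ has finite range, so $\|P^j\varphi\|^2\le C_k\rho^{2j}$. Hence $\|P\varphi\|\le\rho\|\varphi\|$, which is \eqref{eq:gap}.

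Given the weights in $\Lambda_k$, the lightest edge entering $(y,k+1)$ from the neighbors counted by $N(a)$ has an exponential weight of rate $N(a)$. If $\Phi_k(a)\le1/9$, then \eqref{eq:gap} gives
\[
\Phi_{k+1}(a+3)\ge\e\big[1-e^{-3N(a)}\big]\ge\e\big[3N(a)-\tfrac92N(a)^2\big]\ge2\Phi_k(a).
\]
For $k\ge1$ the function $\Phi_k$ is continuous, so we can iterate: if $\Phi_k(a)\ge2^{-j}/9$, then $m_k\le m_{k+j}\le a+3j$. Therefore $\Phi_k(m_k-u)\le2^{-u/3}$ for $u>0$, which is trivial for $k=0$.

For the upper tail, let $g_k=\e\exp((\tau(y,k)-m_k)^+/36)$, and let $V$ be the least $a$ with $N(a)\ge1/18$. For $a\ge m_k$, Chebyshev's inequality and \eqref{eq:gap} give $\p[V>a]\le324\rho^2(1-\Phi_k(a))$. Integrating, we get
\[
\e\exp\big((V-m_k)^+/36\big)\le1+g_k/4 .
\]
Now $\tau(y,k+1)$ is at most $V$ plus a conditionally exponential variable of rate at least $1/18$. Since $m_{k+1}\ge m_k$, this gives $g_{k+1}\le2+g_k/2$. As $g_0=1$, we have $g_k\le4$ for all $k$, and Markov's inequality finishes the proof.
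\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound follows from Proposition \ref{prop:lower}. That proposition and Lemma \ref{lem:mtp} also show that $\Phi_n(\nu n)\ge e^{-Cn^{1/3}}$. By Lemma \ref{lem:tight}, there is then a constant $C_3$ such that for large $n$,
\begin{equation}\label{eq:front}
m_n\le\nu n+C_3n^{1/3}.
\end{equation}

Let $R=\delta n^{1/3}$, with $\delta\in(0,1)$ to be chosen. By Lemmas \ref{lem:mtp} and \ref{lem:tight}, the probability that $\widehat T(x)$ contains a vertex $(y,k)$ with $k\le n$ and $|\tau(y,k)-m_k|\ge R$ is at most $5ne^{-R/36}$. If there is no such vertex and $h(\widehat T(x))\ge n$, then there is a path of length $n$ from $x$ with
\begin{equation}\label{eq:confined}
\chi_{0n}=1\quad\text{and}\quad|S_k-m_k|<R\ \text{ for all }k\le n .
\end{equation}

Let $t=\lceil A'R^2\rceil$. By the Gaussian limit in Lemma \ref{lem:block}, we can choose $A'$, independently of $\delta$, so that for large $n$ every interval $I$ of length $4R$ satisfies $\BM_t[W_t\in I]\le1/2$. Cut the path into $\lfloor n/t\rfloor$ blocks of length $t$ and a remainder. Under \eqref{eq:confined}, each block is the lightest path between its endpoints, and its weight lies in a deterministic interval of length $4R$. The blocks use disjoint sets of levels. Using \eqref{eq:front}, the expected number of paths satisfying \eqref{eq:confined} is therefore at most
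\[
e^{\lambda_*(m_n+R-\nu n)}\cdot2\cdot2^{-\lfloor n/t\rfloor}\le4\exp\Big(\Big(3(C_3+1)-\frac{\log2}{2A'\delta^2}\Big)n^{1/3}\Big).
\]
For small $\delta$ this is at most $4e^{-n^{1/3}}$. Hence, for large $n$,
\[
\p[h(\widehat T(x))\ge n]\le5ne^{-\delta n^{1/3}/36}+4e^{-n^{1/3}}\le e^{-cn^{1/3}}.\qedhere
\]
\end{proof}

\end{document}
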